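\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\Forest}{\textsc{Forest}}
\newcommand{\Network}{\textsc{Network}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

\title{Sampling Hubs at Every Scale:\\ Online Node-Capacitated Network Design and Energy-Efficient Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first polylogarithmic \emph{online} algorithm for network design with node costs and a uniform node capacity. For at most $N$ vertices and requests, and given a bound $B$ on the optimum, it pays $O(\log^4 N)\cdot B$ and exceeds capacities by a factor $O(\log^9 N)$. It implies a polylogarithmic competitive ratio for energy-efficient routing with speed-scalable routers. Such results were known for links, but for nodes they were known only offline. Offline, our method has cost ratio $O(\log^3 N)$ and congestion $O(\log^5 N)$, improving the bounds $O(\log^4 N)$ and $O(\log^{10}N)$ of Krishnaswamy, Nagarajan, Pruhs \& Stein [STOC '14, SICOMP '24].

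We build on the idea of Koutsoutis, Lerner, Levin \& Yu [arXiv '26] that, once vertices are sampled according to their LP values, a greedy Steiner algorithm can be analyzed as if the costs were on edges. We make this argument control degrees as well as cost. We then show that logarithmically many low-degree forests, built on sparser and sparser samples of the requests, can carry all of the traffic.
\end{abstract}

\section{Introduction}

In capacitated network design, the input is an undirected graph whose components have costs and a common capacity $q$, together with $k$ requests. Each request consists of two terminals and a demand of at most $q$. We must choose one path per request so that no component carries more than $q$, and we pay once for each component used. Even feasibility is NP-hard, so an algorithm is judged by its cost relative to the optimum $\opt$ and by its \emph{congestion}, the factor by which it exceeds $q$. In the \emph{online} version, each request must be given its path on arrival, and paths are never changed. The problem is the combinatorial core of energy-efficient routing, where a component with load $x>0$ draws power $\sigma+x^\alpha$ and an idle one draws none. When the components are the edges, polylogarithmic guarantees are known both offline \cite{AAZ} and online \cite{AIK}.

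In the \emph{node-capacitated} problem, the components are the vertices, which models speed-scalable routers. With tiny demands this is node-weighted Steiner forest, so it contains set cover. Krishnaswamy, Nagarajan, Pruhs and Stein \cite{KNPS} gave the first polylogarithmic offline algorithm. The journal version of their work achieves cost $O(\log^4 n)\cdot\opt$ and congestion $O(\log^{10}n)$ on $n$ vertices. Their algorithm begins by clustering the whole set of terminals, which an online algorithm cannot do. To our knowledge, no polylogarithmic online algorithm has been found since.

\subsection{Our Results}

Our main result is such an algorithm. Throughout, $N$ is a known upper bound on $n$ and $k$, and the request sequence is chosen by an oblivious adversary.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time online algorithm for node-capacitated network design that, given $B\ge\opt$, with high probability has cost $O(\log^4N)\cdot B$ and congestion $O(\log^9N)$. If no $B$ is given, it has cost $O(\log^4N)\cdot\opt$ and congestion $O(\log^9N\cdot\log(N\varrho))$, where $\varrho$ is the ratio of the largest to the smallest positive cost.
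\end{theorem}

Some dependence on $\varrho$ is unavoidable when $B$ is unknown (Appendix~\ref{app:double}). It disappears in the application to energy, which needs no advance information about the optimum.

\begin{theorem}\label{thm:energy}
For every constant $\alpha>1$ there is a randomized polynomial-time online algorithm for routing with vertex power $\sigma+x^\alpha$ whose energy is, with high probability, $O(\log^{9\alpha+4}N)$ times the optimum.
\end{theorem}

Our method also improves both of the offline bounds of \cite{KNPS} when $k=\mathrm{poly}(n)$.

\begin{theorem}\label{thm:offline}
There is a randomized polynomial-time offline algorithm for node-capacitated network design that with high probability has cost $O(\log^3N)\cdot\opt$ and congestion $O(\log^5N)$.
\end{theorem}

The corresponding offline ratio for energy is $O(\log^{5\alpha+3}N)$. We have not tried to minimize the exponents.

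\subsection{Techniques and Overview}

The online algorithm for edges \cite{AIK} buys a Steiner forest. It also lets a sparse random sample of the requests ``hallucinate'' a demand of $q$ and buy private paths. Why does this fail for vertices? A cheap forest may need a vertex with $q$ branches, each leading to one terminal of unit demand. If every branch later attracts demand not far below $q$, then no edge is overloaded, but the center receives nearly $q^2$.

In Section~\ref{sec:warmup} we fix this with one forest for each power of two $w<q$. A request of demand $d\le w$ takes part with probability $d/w$. The optimum sends about $q/w$ of the sampled requests through any vertex, so we can ask for a forest of degree about $q/w$ and give its edges capacity about $w$. We prove that these forests, together with the hallucinated paths, satisfy a multicut condition for \emph{all} the requests. The reason is that deleting $m$ edges of a forest can separate only $N^{O(m)}$ different sets of requests, so the next sample represents each such set well. This replaces the clustering of \cite{KNPS}.

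Section~\ref{sec:forest} builds the forests online, and here we use the idea of Koutsoutis, Lerner, Levin and Yu \cite{KLLY}. The greedy analysis for edge weights charges each terminal to a ball around it. With node weights it fails, because many balls can meet in one expensive \emph{shortcut} vertex. They observed that sampling vertices in proportion to their LP values removes this obstruction. We call these vertices \emph{hubs}.

Their algorithm does not limit degrees. The usual remedy is to raise the price of busy vertices \cite{AAF}. But then the set of useful hubs depends on which hubs were sampled and used, and the sampling argument breaks. We therefore run the greedy step \emph{fractionally}. Each terminal reserves a distribution over connections, each of which follows one of its own LP paths to a hub and returns along an LP path of an earlier terminal. Prices respond only to reservations, so they are independent of the sample. The terminal then realizes a connection whose hub was sampled.

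Section~\ref{sec:online} solves the LP online and routes the requests in the growing network. A request cannot use edges bought after it arrives, and our multicut condition is stated so as to respect this.

\subsection{Related Work}

Naor, Panigrahi and Singh \cite{NPS} gave the first polylogarithmic online algorithm for node-weighted Steiner tree, by connecting terminals to earlier terminals through shared centers. Forests were treated in \cite{HLP,BEV}, and random arrival order in \cite{KLLY}. Our use of cost scales and our count of components follow Berman and Coulston \cite{BC}. Online Steiner forest with degree bounds was studied without costs in \cite{DEHL} and with edge costs in \cite{DEHLRS}. None of these works has capacities.

For power functions without the static term $\sigma$, greedy routing is constant-competitive \cite{GKP}. A general framework that allows a static term was developed offline in \cite{EKLS} and online in \cite{NW}; see also \cite{LLN}. It covers vertices and non-uniform power functions, but the ratios of \cite{EKLS,NW} grow polynomially with $\sigma^{1/\alpha}$, the analogue of $q$.

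Repeated halving is a standard device in graph sparsification \cite{FHHP,Kou}, and random levels were used for online buy-at-bulk by Meyerson \cite{Mey}. Flows in a growing graph are the priority multicommodity flows of \cite{AIK}. Our Lemma~\ref{lem:dist} is a version of their flow-cut theorem, which we prove in the form we need.

\section{Preliminaries}

\paragraph{Assumptions.}
We scale so that $q=1$. Request $t\in[k]$ has terminals $s_t\ne\bar s_t$ and demand $d_t\in(0,1]$, and the instance is feasible. Vertex $v$ has cost $c_v\ge0$. A path loads all of its vertices, including its ends.\footnote{To model a common sink of unlimited capacity, replace it by $N$ free copies, send request $t$ to copy $t$, and end each route at the first copy it meets.} For vertex weights $g$ and a path or set $P$, we write $g(P)=\sum_{v\in P}g_v$. The segment of $P$ between $u$ and $v$ is $P[u,v]$.

\paragraph{LP Relaxation.}
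A fractional solution gives each request a distribution $\mu_t$, of polynomial support, over simple $s_t$--$\bar s_t$ paths. Put
\[
f^t_v=\Pr_{P\sim\mu_t}[v\in P],\qquad z_v=\max_t f^t_v,\qquad \ell_v=\sum_t d_tf^t_v .
\]
For $\beta>0$ and $\gamma\ge1$, we call it a \emph{$(\beta,\gamma)$-solution} if
\[
c\cdot z\le\beta,\qquad c\cdot\ell\le\beta,\qquad\text{and}\qquad c_v\le\beta,\ \ \ell_v\le\gamma\quad\text{for all }v .
\]
We are allowed to delete expensive vertices from the graph first.

\begin{fact}\label{fact:lp}
Offline, we can find in polynomial time either a $(B,1)$-solution with $B\le\opt$, or a $(1,1)$-solution in the subgraph of vertices of cost zero.
\end{fact}
\begin{proof}
For each $\tau\in\{c_v:v\in V\}$, delete the vertices of cost above $\tau$ and solve the flow LP
$\min\{c\cdot x: f^t\le x\ \forall t,\ \sum_td_tf^t\le x,\ x\le\mathbf 1\}$.
Let $B$ be the least value of $\max\{\tau,\text{LP value}\}$. Taking $\tau$ to be the largest cost in an optimal solution shows $B\le\opt$. The second outcome is the case $B=0$.
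\end{proof}

\paragraph{Rounding Demands.}
Let $J=\lceil\log_2N\rceil$ and $w_j=2^{j-J}$ for $0\le j\le J$. Rounding $d_t$ up to the nearest $w_j$ gives at most $2d_t+1/N$, so it raises $\ell_v$ to at most $2\ell_v+z_v$. A $(\beta,\gamma)$-solution thus becomes a $(3\beta,3\gamma)$-solution. Once a fractional solution is in hand, we always assume that $d_t=w_{j_t}$ for some $j_t$.

\paragraph{Concentration.}
``With high probability'' (w.h.p.) means with probability $1-N^{-a}$ for any desired constant $a$. The letter $C$ denotes a sufficiently large constant depending on $a$. If $X$ is a sum of independent variables in $[0,M]$ with mean $m$, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr[X\ge2m+MA]\le e^{-A}\qquad\text{and}\qquad\Pr[X\le m/2]\le e^{-m/(8M)} .
\end{equation}

\section{Warmup: Rounding Offline}\label{sec:warmup}

We first explain how forests of low degree yield a network of high capacity. The forests come from the following theorem, which we prove in Section~\ref{sec:forest}.

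\begin{theorem}\label{thm:forest}
Let $\beta>0$ and $b\ge1$. Suppose a fixed sequence of at most $N$ terminal pairs arrives online, each with a path distribution $\mu_t$, and let $z_v=\max_tf^t_v$ and $L_v=\sum_tf^t_v$. There is a randomized polynomial-time algorithm $\Forest(\beta,b)$ that maintains a growing forest which always connects every pair seen so far. If
\begin{equation}\label{eq:promise}
c\cdot z\le\beta,\qquad c\cdot L\le b\beta,\qquad\text{and}\qquad c_v\le\beta,\ \ L_v\le b\quad\text{for all }v,
\end{equation}
then w.h.p.\ the vertices touched by the forest cost $O(\beta\log^2N)$ and have degree $O(b\log N)$.
\end{theorem}

Algorithm~\ref{alg:network} turns a $(\beta,\gamma)$-solution into a network. It reads the requests one at a time, so we can reuse it online.

\begin{algorithm}[H]
\caption{$\Network(\beta,\gamma)$}\label{alg:network}
\begin{algorithmic}[1]
\State Set $b_j\gets C(\gamma/w_j+\ln N)$ for $0\le j\le J$.
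\State For each $j<J$, start an independent copy of $\Forest(\beta,b_j)$, with forest $F_j$.
\For{each request $t$}
\State Put $t$ in $T_{j_t}$.
\State For $j=j_t,\dots,J-1$: if $t\in T_j$, put $t$ in $T_{j+1}$ with probability $1/2$.
\State For each $j<J$ with $t\in T_j$, pass the pair and $\mu_t$ to copy $j$.
\State If $t\in T_J$, draw a \emph{private path} from $\mu_t$ conditioned on $c(P)\le2\,c\cdot f^t$.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $H^t$ be the multigraph on $V$ formed by the forests and the private paths after request $t$. Each forest and each private path has its own copies of its edges. Write $H=H^k$. An edge of $F_j$ has \emph{width} $u_e=w_j$, and an edge of a private path has width $w_J=1$. Since $t\in T_{j_t}$, the terminals of request $t$ are connected in $H^t$.

\begin{lemma}\label{lem:size}
W.h.p.\ the vertices touched by $H$ cost $O(\beta\log^3N)$, and the edges at each vertex have total width $O(\gamma\log^2N)$.
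\end{lemma}
\begin{proof}
Requests enter $T_j$ independently, request $t$ with probability at most $d_t/w_j$. Let $L^j=\sum_{t\in T_j}f^t$. Then $L^j_v$ has terms in $[0,1]$ and mean at most $\gamma/w_j$. Likewise $c\cdot L^j$ has terms in $[0,\beta]$ and mean at most $\beta/w_j$. By \eqref{eq:chernoff}, w.h.p.\ $L^j_v\le b_j$ and $c\cdot L^j\le2\beta/w_j+O(\beta\log N)\le b_j\beta$ for all $j$ and $v$.

Condition on such sets $T_j$. Theorem~\ref{thm:forest} applies to every copy, so the forests cost $O(J\beta\log^2N)$ in total. The private paths cost at most $2\,c\cdot L^J=O(\beta\log N)$. By Markov's inequality, the private path of $t$ contains $v$ with probability at most $2f^t_v$. So w.h.p.\ $O(b_J)$ private paths contain $v$. The total width at $v$ is therefore $\sum_jw_j\cdot O(b_j\log N)=O(\gamma\log^2N)$.
\end{proof}

The next lemma says that $H$ is wide enough. For a set $Z$ of edges of $H$, define
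\[
X(Z)=\{t:\ s_t\text{ and }\bar s_t\text{ are not connected in }H^t-Z\}.
\]
Each request is tested in the network that existed just after its arrival.

\begin{lemma}\label{lem:cut}
There is $K=O(\log^2N)$ such that w.h.p.\ $\sum_{t\in X(Z)}d_t\le K\cdot u(Z)$ for all $Z\subseteq E(H)$.
\end{lemma}
\begin{proof}
Fix $j<J$, and condition on $T_j$ and on the entire run of copy $j$. The coins that promote members of $T_j$ to $T_{j+1}$ remain fair and independent. For $t\in T_j$, let $\Pi_t$ be the path between its terminals in the final forest $F_j$. This path lies in $H^t$, because the forest only grows and connects the pair at time $t$.

A \emph{description of size $m$} consists of a set $Z'$ of $m$ edges of $F_j$ and a list of at most $2m$ triples $(v,v',\tau)\in V\times V\times[k]$. If $\Pi_t$ meets $Z'$, walk along $\Pi_t$ from each end until just before the first edge of $Z'$, and call the vertices reached $v_t$ and $\bar v_t$. The description \emph{selects} $t\in T_j$ if $\Pi_t$ meets $Z'$ and the pairs $vv'$ listed with $\tau\le t$ do not connect $v_t$ to $\bar v_t$.

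There are at most $N^m(N^3+1)^{2m}\le N^{9m}$ descriptions of size $m$. Let $A=C\ln N$. By Hoeffding's inequality, the set $S$ selected by a given description of size $m$ satisfies
\begin{equation}\label{eq:halve}
2\,|S\cap T_{j+1}|\ \ge\ |S|-\sqrt{Am|S|}
\end{equation}
except with probability $e^{-Am/2}$. So w.h.p.\ \eqref{eq:halve} holds for every $j<J$ and every description of size $m\ge1$. Assume that it does.

Now take any $Z$. Write $X=X(Z)$, $Z'=Z\cap F_j$ and $m_j=|Z'|$. We claim that a description of size $m_j$ selects exactly $X\cap T_j$. Connectivity in $H^t-Z$ partitions the at most $2m_j$ ends of the edges in $Z'$, and this partition only coarsens as $t$ grows. Record each merger of two classes by a triple; fewer than $2m_j$ triples are needed if $m_j\ge 1$. If $\Pi_t$ avoids $Z'$, then $t\notin X$. Otherwise $H^t-Z$ joins $s_t$ to $v_t$ and $\bar s_t$ to $\bar v_t$, so $t\in X$ exactly when $t$ is selected. This proves the claim. Hence \eqref{eq:halve} holds for $S=X\cap T_j$ and $m=m_j$, including when $m_j=0$, since then $S$ is empty.

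Define
\[
M_j=w_j\,|X\cap T_j|+\sum_{t\in X:\ j_t>j}d_t .
\]
Multiplying \eqref{eq:halve} by $w_j$ gives $M_{j+1}\ge M_j-\sqrt{Aw_jm_jM_j}$. It follows that $\sqrt{M_{j+1}}\ge\sqrt{M_j}-\sqrt{Aw_jm_j}$. Also $M_J\le m_J$, where $m_J$ counts the edges of $Z$ on private paths, because each request in $X\cap T_J$ has such an edge on its own path. By Cauchy--Schwarz,
\[
\sum_{t\in X}d_t=M_0\le\Big(\sum_{j=0}^J\sqrt{Aw_jm_j}\Big)^2\le(J+1)A\cdot u(Z).\qedhere
\]
\end{proof}

We use the flow-cut theorem of \cite{LLR,AR}: if every cut of an undirected graph has capacity at least the demand that it separates, then $k$ demands can be routed fractionally while exceeding edge capacities by a factor $O(\log(k+1))$.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Take the solution from Fact~\ref{fact:lp}, round the demands, and run \Network. By Lemma~\ref{lem:size}, the cost is $O(\log^3N)\cdot\opt$; in the second case of Fact~\ref{fact:lp} it is zero. If $Z$ is the edge set of a cut, then every request separated by the cut lies in $X(Z)$. By Lemma~\ref{lem:cut} and the flow-cut theorem, the demands can be routed fractionally with load $O(K\log N)\,u_e$ on each edge. This is $O(\log^5N)$ at each vertex. Let every request pick a path from its own flow independently. By \eqref{eq:chernoff}, the congestion is $O(\log^5N)$ w.h.p.
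\end{proof}

\section{Online Node-Weighted Forests of Low Degree}\label{sec:forest}

In this section we prove Theorem~\ref{thm:forest}. Here $t$ ranges over the pairs given to \Forest, and $z^t$ and $L^t$ are the values of $z$ and $L$ after pair $t$.

\subsection{The Algorithm}

The algorithm has four ingredients.
\begin{enumerate}
\item \emph{Scales.} The scale $r_t$ is the least number of the form $2^i\beta/N$, for an integer $i\ge0$, with $\mu_t[c(P)\le r_t]\ge1/2$. The pair is \emph{cheap} if $r_t=\beta/N$. The two terminals of any other pair become \emph{clients} of scale $r_t$, one after the other. Clients are regarded as distinct even if they occupy the same vertex. The paths of a client are those in the support of its pair's distribution, oriented away from the client.

\item \emph{Links.} Each vertex has a reserved load $a_v$, initially zero, and a price
\[
y_v=\frac{\beta}{nD}\,e^{a_v/D},\qquad\text{where }D=256\,b .
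\]
A \emph{link} for a client $s$ is a triple $(P,h,Q)$. Here $P$ is a path of $s$, the \emph{hub} $h$ is a vertex of $P$, and $Q=P'[s',h]$ for some path $P'\ni h$ of an earlier client $s'$ of the same scale. Its \emph{segments} are $P[s,h]$ and $Q$. Its price is
\[
c(P[s,h])+c(Q)-2c_h+y(Q),
\]
which leaves out the cost of the hub. Let $\val_s(P)$ be the least price, when $s$ arrives, of a link that starts with $P$. It is $\infty$ if there is none.

\item \emph{Reservations.} Let $s$ belong to pair $t$. If $\mu_t[\val_s\le r_t]<1/4$, then $s$ is a \emph{root} and we set $\lambda_s=r_t$. Otherwise, $\lambda_s$ is the least number with $\mu_t[\val_s\le\lambda_s]\ge1/4$. In that case $s$ reserves a distribution $\nu_s$ over links: draw $P$ from $\mu_t$ conditioned on $\val_s(P)\le\lambda_s$, and take a fixed cheapest link that starts with $P$.

\item \emph{Sampled hubs.} Each vertex has an independent uniform threshold $\theta_v\in[0,1]$. With $\rho=C\ln N$, let
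\[
p^t_v=\min\Big\{1,\ \rho\Big(\frac1n+z^t_v+\frac{L^t_v}{b}\Big)\Big\},\qquad R^t=\{v:\theta_v\le p^t_v\}.
\]
A link $o$ of $s$ with hub $h$ gets the weight $\tilde\nu_s(o)=\nu_s(o)\cdot\mathbf 1[h\in R^t]/p^t_h$. The total weight is $W_s$.
\end{enumerate}
The term $L^t_v/b$ makes a vertex more likely to be sampled as more pairs rely on it. This keeps any one sampled hub from attracting too many links. To \emph{add} a path to $F$ means to insert its edges one at a time, skipping those that would close a cycle.

\begin{algorithm}[H]
\caption{$\Forest(\beta,b)$}
\begin{algorithmic}[1]
\State Draw the thresholds $\theta_v$, and let $F$ be the forest on $V$ with no edges.
\For{each pair $t$}
\State Compute $r_t$ and $R^t$.
\For{each client $s$ of pair $t$}
\If{$s$ is not a root}
\State Set $a_v\gets a_v+\Pr_{(P,h,Q)\sim\nu_s}[v\in Q]$ for all $v$.
\State If $W_s\ge1/2$, draw a link from $\tilde\nu_s/W_s$ and add its segments to $F$.
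\EndIf
\EndFor
\State Draw a \emph{direct path} from $\mu_t$ conditioned on $c(P)\le r_t$.
\State If $F$ does not connect $s_t$ and $\bar s_t$, add the direct path to $F$.
\EndFor
\end{algorithmic}
\end{algorithm}

The last line ensures that every pair is connected. Note that the prices, the roots, and all $\lambda_s$ and $\nu_s$ are determined by the input and do not depend on any random choice.

\subsection{The Analysis}

Assume \eqref{eq:promise}. From here on, $y$ and $a$ denote the final prices and reserved loads. If pair $t$ is not cheap, then
\begin{equation}\label{eq:long}
\mu_t[c(P)>r_t/2]>1/2 .
\end{equation}
Hence $r_t\le4\,c\cdot f^t\le4\beta$, and there are $O(\log N)$ scales. Every client $s$ of pair $t$, whether or not it is a root, satisfies
\begin{equation}\label{eq:quantile}
\lambda_s\le r_t\qquad\text{and}\qquad\mu_t[\val_s\ge\lambda_s]>3/4 .
\end{equation}
The first lemma is the ball-packing argument. A client with a large $\lambda_s$ either has LP paths that run through high prices, or owns a costly part of the LP solution.

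\begin{lemma}\label{lem:charge}
$\sum_s\lambda_s\le64\,b\cdot y(V)+O(\beta\log^2N)$.
\end{lemma}
\begin{proof}
The clients with $\lambda_s<\beta/N$ contribute at most $2\beta$. Put every other client in the \emph{class} $(r,\eta)$, where $r$ is its scale and $\eta=2^i\beta/N$ satisfies $\eta\le\lambda_s<2\eta$. Since $\eta\le r$, there are $O(\log^2N)$ classes.

Call a client $s$ of pair $t$ \emph{crowded} if $\mu_t[y(P)\ge\eta/2]\ge1/8$. Then $y\cdot f^t\ge\eta/16\ge\lambda_s/32$. Each pair has at most two clients, so the crowded clients contribute at most $64\,y\cdot L\le64\,b\cdot y(V)$.

Let $s$ be uncrowded. A path $P$ of $s$ is a \emph{witness} if
\[
\val_s(P)\ge\lambda_s,\qquad c(P)>r/2,\qquad y(P)<\eta/2 .
\]
By \eqref{eq:long} and \eqref{eq:quantile}, the witnesses have $\mu_t$-mass more than $1/8$. The \emph{stub} of a witness is its shortest initial segment of cost at least $\eta/4$. Let $S_s$ be the union of the vertex sets of the stubs of $s$. Then
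\[
\sum_{v\in S_s}c_vz_v\ \ge\ \sum_{v\in S_s}c_vf^t_v\ \ge\ \frac18\cdot\frac\eta4\ \ge\ \frac{\lambda_s}{64}.
\]
We claim that the sets $S_s$ within a class are disjoint. Suppose that $h$ lies on the stub of a witness $P$ of $s$, and also on the stub of a witness $P'$ of an earlier client $s'$ in the class. On each stub, the part strictly before $h$ costs less than $\eta/4$. Prices only increase, so when $s$ arrived the link $(P,h,P'[s',h])$ had price less than $\eta/4+\eta/4+y(P')<\eta$. This contradicts $\val_s(P)\ge\lambda_s\ge\eta$.

The uncrowded clients of a class therefore contribute at most $64\,c\cdot z\le64\beta$.
\end{proof}

\begin{lemma}\label{lem:price}
$\sum_s\lambda_s=O(\beta\log^2N)$, and $a_v=O(b\log N)$ for every $v$.
\end{lemma}
\begin{proof}
A reservation raises each $a_v$ by at most $1$. Every link in the support of $\nu_s$ has price at most $\lambda_s$. Since $e^x-1\le2x$ on $[0,1]$, client $s$ raises the sum of the prices by at most $2\lambda_s/D$. Thus
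\[
D\cdot y(V)\le\beta+2\sum_s\lambda_s .
\]
As $64b=D/4$, Lemma~\ref{lem:charge} now gives $\sum_s\lambda_s\le\frac12\sum_s\lambda_s+O(\beta\log^2N)$. This proves the first bound. The second follows from $e^{a_v/D}\le nD\cdot y(V)/\beta=O(n\log^2N)$.
\end{proof}

It remains to show that sampling preserves the reservations. For a link $o$, let $m_v(o)\in\{0,1,2\}$ be the number of its segments that contain $v$.

\begin{lemma}\label{lem:sample}
W.h.p.\ over the thresholds, the following all hold:
\begin{enumerate}
\item[(a)] the final set of sampled hubs costs $O(\beta\log N)$;
\item[(b)] $W_s\ge1/2$ for every client $s$ that is not a root;
\item[(c)] $\sum_s\sum_o\tilde\nu_s(o)\,m_v(o)=O(b\log N)$ for every $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cost in (a) has mean at most $3\rho\beta$ by \eqref{eq:promise}, and its terms lie in $[0,\beta]$. Apply \eqref{eq:chernoff}.

For (b), let $s$ belong to pair $t$. Under $\nu_s$, the first path of the link has distribution at most $4\mu_t$. So the links with hub $h$ have mass at most $4f^t_h$. Grouping by hubs writes $W_s$ as a sum of independent terms with total mean $1$. If $p^t_h<1$, the term for $h$ is at most $4f^t_h/(\rho z^t_h)\le4/\rho$. If $p^t_h=1$, the term is a constant, which we may split into pieces of size at most $4/\rho$. Hence $\Pr[W_s<1/2]\le e^{-\rho/32}$.

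For (c), write the sum as $\sum_hY_h$, where $Y_h$ collects the links with hub $h$. Each $Y_h$ depends only on $\theta_h$. The total mean is
\[
\sum_s\sum_o\nu_s(o)\,m_v(o)\le8L_v+a_v=O(b\log N).
\]
To bound $Y_h$, put $\xi^t=1/n+L^t_h/b$. Then $f^t_h=b(\xi^t-\xi^{t-1})$ and $1/p^t_h\le1+1/(\rho\xi^t)$, so
\[
Y_h\le16\sum_t\frac{f^t_h}{p^t_h}\le16\Big(L_h+\frac b\rho\sum_t\frac{\xi^t-\xi^{t-1}}{\xi^t}\Big)\le16\Big(b+\frac b\rho\ln(n+1)\Big)\le32\,b .
\]
Now \eqref{eq:chernoff} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Condition on thresholds that satisfy Lemma~\ref{lem:sample}.

\emph{Cost.} All hubs used are sampled, so together they cost $O(\beta\log N)$. The other vertices of the link drawn for $s$ cost at most $\lambda_s$. The direct paths of cheap pairs cost at most $\beta$ in total.

For the remaining direct paths, fix a scale $r$ and count the components of $F$ that contain a client of scale $r$. A root raises this count by at most one. Any other client is linked to an earlier client of scale $r$, so it does not raise the count. Adding edges never raises the count, and adding a direct path of scale $r$ lowers it. So the number of direct paths added at scale $r$ is at most the number of roots of scale $r$. Each such path costs at most $r$, which equals $\lambda_s$ for those roots. The total cost is $O(\beta\log N)+2\sum_s\lambda_s$, which is $O(\beta\log^2N)$ by Lemma~\ref{lem:price}.

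\emph{Degree.} The degree of $v$ is at most twice the number of drawn segments and direct paths that contain $v$. All these draws are independent given the thresholds. By Lemma~\ref{lem:sample}(b,c), the expected number of segments through $v$ is $O(b\log N)$. The expected number of direct paths through $v$ is at most $2L_v\le2b$. Apply \eqref{eq:chernoff} and a union bound over $v$.
\end{proof}

\section{Online Node-Capacitated Network Design}\label{sec:online}

Two steps of Section~\ref{sec:warmup} were offline: solving the LP and routing in $H$. We now replace both.

\subsection{The Algorithm}

The fractional solution comes from the following lemma, proved in Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:lp}
There is a deterministic polynomial-time online algorithm that, given $B>0$, answers each request by producing $\mu_t$ or by stopping. It stops only if the requests so far have no feasible solution of cost at most $B$. The distributions it produces form a $(\beta,\gamma)$-solution with $\beta=B(5+\ln n)$ and $\gamma=4\ln\big(n(5+\ln n)\big)$.
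\end{lemma}

Requests are routed using exponential prices, as in \cite{AAF}. The parameter $\Lambda=O(\log^8N)$ is fixed in the analysis.

\begin{algorithm}[H]
\caption{\textsc{OnlineDesign}$(B)$}\label{alg:online}
\begin{algorithmic}[1]
\State Start the algorithm of Lemma~\ref{lem:lp} and $\Network(3\beta,3\gamma)$. Set $\pi_v\gets1$ for all $v$.
\For{each request $t$}
\State Obtain $\mu_t$, round $d_t$ up, and pass the request to \Network.
\State Route the request on an $s_t$--$\bar s_t$ path $P_t$ in $H^t$ that minimizes $\pi(P_t)$.
\State Set $\pi_v\gets\pi_v\cdot e^{d_t/\Lambda}$ for all $v\in P_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}

The next lemma converts the multicut condition into a bound on distances. Its proof is also in Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:dist}
Suppose that the conclusion of Lemma~\ref{lem:cut} holds. There is $K'=O(\log^5N)$ such that, for all nonnegative lengths $\len$ on the edges of $H$,
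\[
\sum_td_t\cdot\dist_{H^t}(s_t,\bar s_t)\ \le\ K'\sum_{e}u_e\len(e).
\]
\end{lemma}

Because the lemma holds for all lengths at once, we may apply it to the final prices, although they depend on the random network.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $B\ge\opt$, so that the algorithm of Lemma~\ref{lem:lp} never stops. That algorithm is deterministic, so \Network\ receives a fixed input and Lemmas~\ref{lem:size} and~\ref{lem:cut} apply. Assume that their conclusions hold. All routes lie in $H$, so the cost is $O(\beta\log^3N)=O(B\log^4N)$.

Let $U=O(\log^3N)$ be the bound of Lemma~\ref{lem:size} on the total width at a vertex, and set $\Lambda=4K'U$. Let $\pi^t$ be the prices after request $t$, and let $\pi=\pi^k$. Give each edge $vv'$ the length $\pi_v+\pi_{v'}$. Prices only increase, so $\pi^{t-1}(P_t)\le\dist_{H^t}(s_t,\bar s_t)$. Using $e^x-1\le2x$ and then Lemma~\ref{lem:dist},
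\[
\pi(V)-n\ \le\ \frac2\Lambda\sum_td_t\,\pi^{t-1}(P_t)\ \le\ \frac{2K'}{\Lambda}\sum_eu_e\len(e)\ \le\ \frac{2K'U}{\Lambda}\,\pi(V)=\frac{\pi(V)}2 .
\]
Hence $\pi(V)\le2n$, and every vertex has load at most $\Lambda\ln(2n)=O(\log^9N)$. The case of unknown $B$ is handled in Appendix~\ref{app:double}.
\end{proof}

\section{Conclusion}

We have shown that node-capacitated network design with a uniform capacity, and hence routing with identical speed-scalable routers, admits polylogarithmic online algorithms. The main new step is to sample shortcut vertices against a greedy process that runs fractionally, so that congestion prices cannot react to the sample. This may be useful for other node-weighted problems with packing constraints. We leave open the right exponents, and whether a deterministic algorithm can achieve similar guarantees.

\appendix

\section{Energy-Efficient Routing}

Here a vertex with load $x>0$ uses energy $\sigma+x^\alpha$, demands are arbitrary, and there are no capacities. We adapt the reduction of \cite{KNPS} to the online setting. Hidden constants depend on $\alpha$.

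\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Scale the demands so that $\sigma=1$, and let $E^*$ be the optimal energy. We treat demands above $1$ and demands at most $1$ separately. Each group has optimum at most $E^*$, and superimposing the two routings loses a factor of at most $2^\alpha$.

For the large demands we use the result of \cite{GKP} that greedy online routing is $O(1)$-competitive for minimizing the sum of the $\alpha$-th powers of the vertex loads. A vertex used by a large demand has load above $1$, so its static energy is at most its load to the power $\alpha$. These requests therefore use energy $O(E^*)$.

For the small demands, build a graph $G'$ with unit capacities. Each vertex $v$ has $N$ \emph{copies}, of which the $i$-th costs $i^\alpha-(i-1)^\alpha$. Copies of adjacent vertices are adjacent. Each $v$ also has $N$ free \emph{ports}, adjacent to all its copies. Request $t$ joins the $t$-th ports of its two terminals. The graph $G'$ has at most $2N^2$ vertices.

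If the optimal routing puts small-demand load $x>0$ on $v$, first-fit packs those demands into the first $m\le\min\{N,2x+1\}$ copies of $v$. These copies cost $m^\alpha\le3^\alpha(1+x^\alpha)$. So the instance on $G'$ has optimum $\opt'\le3^\alpha E^*$.

Conversely, take a routing in $G'$ with cost $\kappa$ and congestion $\Gamma$. Project its paths to $G$ and remove loops. Suppose it uses $m_v$ copies of $v$. The costs of the copies increase with $i$, so $\sum_vm_v^\alpha\le\kappa$. The projected load at $v$ is at most $\Gamma m_v$. Thus at most $\kappa$ vertices are active, and the load vector has $\ell_\alpha$-norm at most $\Gamma\kappa^{1/\alpha}$.

Run the doubling scheme of Appendix~\ref{app:double} on $G'$, starting from $B=1\le\opt'$. The phase with budget $2^i\le2\opt'$ has $\kappa=O(2^i\log^4N)$ and $\Gamma=O(\log^9N)$. The numbers of active vertices sum geometrically over the phases. By the triangle inequality, so do the $\ell_\alpha$-norms. The total energy is $O(\log^{9\alpha+4}N)\cdot E^*$.
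\end{proof}

Applying Theorem~\ref{thm:offline} to $G'$ instead gives the offline ratio $O(\log^{5\alpha+3}N)$.

\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
We combine entropic regularization, as in \cite{BCN}, with exponential prices. Delete the vertices of cost above $B$, and stop if some request has no path. Maintain
\[
x^t_v=\max\{1/n,f^1_v,\dots,f^t_v\},\qquad \ell^t_v=\sum_{i\le t}d_if^i_v,\qquad g^t_v=\frac Bn\,e^{\ell^t_v/4}.
\]
For request $t$, let $\Psi_t$ be the separable convex function with $\Psi_t(0)=0$ and
\[
\frac{\partial\Psi_t}{\partial f_v}(f)=c_v\ln\max\{1,\,f_v/x^{t-1}_v\}+d_t\,(c_v+g^{t-1}_v).
\]
Find a path distribution $\mu_t$ whose marginals $f^t$ satisfy
\begin{equation}\label{eq:fw}
\nabla\Psi_t(f^t)\cdot(f^t-\mathbf 1_P)\le B/N\qquad\text{for every $s_t$--$\bar s_t$ path $P$.}
\end{equation}
Appendix~\ref{app:time} explains how to do this. Output $\mu_t$ if
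\begin{equation}\label{eq:lpbound}
c\cdot x^t+c\cdot\ell^t+g^t(V)\le B(5+\ln n),
\end{equation}
and stop otherwise. Inequality \eqref{eq:lpbound} implies the stated values of $\beta$ and $\gamma$. It remains to show that it holds whenever requests $1,\dots,t$ have a feasible routing $P^*_1,\dots,P^*_t$ of cost at most $B$.

Coordinate $v$ of $\nabla\Psi_i(f^i)$ equals $c_v\ln(x^i_v/x^{i-1}_v)+d_i(c_v+g^{i-1}_v)$. If $x^i_v>x^{i-1}_v$, then $f^i_v=x^i_v$. So in all cases $f^i_v\ln(x^i_v/x^{i-1}_v)\ge x^i_v-x^{i-1}_v$. Also $d_if^i_vg^{i-1}_v\ge2(g^i_v-g^{i-1}_v)$. Since $c\cdot x^0\le B$ and $g^0(V)\le B$, we get
\[
\sum_{i\le t}\nabla\Psi_i(f^i)\cdot f^i\ \ge\ c\cdot x^t+c\cdot\ell^t+2g^t(V)-3B .
\]
On the other hand, the logarithms at each vertex are nonnegative and sum to at most $\ln n$. The paths $P^*_i$ use vertices of total cost at most $B$ and put load at most $1$ on each. Hence
\[
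\sum_{i\le t}\nabla\Psi_i(f^i)\cdot\mathbf 1_{P^*_i}\ \le\ B\ln n+B+g^t(V).
\]
By \eqref{eq:fw}, the first sum exceeds the second by at most $B$. This gives \eqref{eq:lpbound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $W=\sum_eu_e\len(e)$ and $\Delta_t=\dist_{H^t}(s_t,\bar s_t)$. We may assume $W>0$. Fix $\Delta>0$. We construct a set $Z$ such that $u(Z)=O(\log^2N)\cdot W/\Delta$ and $t\in X(Z)$ whenever $\Delta_t>\Delta$. The method is region growing \cite{GVY}, run backwards in time.

Start with $Z=\emptyset$ and scan $t=k,\dots,1$. Suppose that $\Delta_t>\Delta$ and that the terminals of $t$ lie in the same component of $H^t-Z$. In that graph, the balls of radius $\Delta/2$ around the two terminals are disjoint. So one of them, centered at $s$ say, contains at most half of the vertices of the component.

Let $S_r$ be the ball of radius $r$ around $s$ in $H^t-Z$, and let $\partial S_r$ be the set of edges of $H^t-Z$ that leave it. Define
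\[
\vol(r)=\frac Wn+\sum_{e\subseteq S_r}u_e\len(e)+\sum_{e=vv'\in\partial S_r,\ v\in S_r}u_e\big(r-\dist(s,v)\big),
\]
with edges and distances taken in $H^t-Z$. This function is nondecreasing and lies between $W/n$ and $W+W/n$. Its derivative is $u(\partial S_r)$ at all but finitely many points. So some $r\in[0,\Delta/2)$ satisfies
\[
u(\partial S_r)\le\frac{2\ln(n+1)}{\Delta}\cdot\vol(r).
\]
Add $\partial S_r$ to $Z$. From now on $t\in X(Z)$, since $Z$ only grows.

To bound $u(Z)$, put $\omega_v=W/n+\sum_{e\ni v}u_e\len(e)$. Then $\omega(V)\le3W$ and $\vol(r)\le\omega(S_r)$. The components of $H^t-Z$ only split during the scan. Whenever $v$ lies in a chosen ball, its component shrinks by at least half. So $v$ lies in at most $\log_2n$ chosen balls, and $u(Z)\le6W\ln(n+1)\log_2n/\Delta$.

Lemma~\ref{lem:cut} now gives
\[
\sum_{t:\ \Delta_t>\Delta}d_t=O(K\log^2N)\cdot W/\Delta .
\]
The requests with $\Delta_t\le W/N$ contribute at most $W$ to $\sum_td_t\Delta_t$. Every width is at least $1/(2N)$, so $\Delta_t\le2NW$ for all $t$. The other requests thus fall into $O(\log N)$ ranges $(\Delta,2\Delta]$, each of which contributes $O(K\log^2N)\cdot W$.
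\end{proof}

\section{Runtime}\label{app:time}

We count arithmetic operations, exponentials and logarithms at unit cost. To obtain \eqref{eq:fw}, run the Frank--Wolfe method on $\Psi_t$ over the convex hull of the indicator vectors of simple $s_t$--$\bar s_t$ paths. Suppose a convex function has an $M$-Lipschitz gradient on a compact convex set of diameter $R$. Then among the first $I$ iterates there is one whose duality gap is $O(MR^2/I)$ \cite[Theorem 2]{Jag}. Here the duality gap is the maximum over $P$ of the left side of \eqref{eq:fw}. We have $M\le Bn$ and $R^2\le n$, so $I=O(n^2N)$ suffices. Each iteration computes one shortest path under nonnegative vertex weights and adds at most one path to the support.

A link is specified by two support paths and a common vertex, so \Forest\ can list all links in polynomial time. The remaining steps are random draws and shortest path computations.

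\section{Guess-and-Double}\label{app:double}

Suppose no budget is given. Start with $B$ equal to half of the least positive cost, so that the first phase uses only free vertices. Whenever the algorithm of Lemma~\ref{lem:lp} stops, double $B$ and restart Algorithm~\ref{alg:online} from the current request.

The phases are determined by the request sequence. The analysis of a phase uses only the fact that its distributions form a $(\beta,\gamma)$-solution. So w.h.p.\ every phase that serves a request has cost $O(B\log^4N)$ and congestion $O(\log^9N)$. A stop certifies that $\opt>B$. Hence either the first phase never ends and the cost is zero, or the last budget is at most $2\opt$ and the costs sum to $O(\log^4N)\cdot\opt$. Since $\opt\le c(V)$, there are $O(\log(N\varrho))$ phases. This completes the proof of Theorem~\ref{thm:main}.

The dependence on $\varrho$ cannot be removed entirely; a similar obstruction for degree bounds appears in \cite{DEHL}. Let $M\ge2$. Request $t$ has unit demand and two free terminals of its own. Both terminals are adjacent to a free vertex $o$ shared by all requests, and to a private vertex of cost $M^t$. After $t$ requests, the optimum sends request $t$ through $o$ and pays at most $2M^{t-1}$ for the others. An algorithm whose cost is always less than $M/2$ times this bound must send every request through $o$, and so it has congestion $k$.

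{\footnotesize
\begin{thebibliography}{DEH+16b}

\bibitem[AAF+97]{AAF} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 1997.

\bibitem[AAZ10]{AAZ} M. Andrews, S. Antonakopoulos, and L. Zhang. Minimum-cost network design with (dis)economies of scale. In \emph{FOCS}, 2010.

\bibitem[AIK+20]{AIK} A. Antoniadis, S. Im, R. Krishnaswamy, B. Moseley, V. Nagarajan, K. Pruhs, and C. Stein. Hallucination helps: Energy efficient virtual circuit routing. \emph{SIAM J. Comput.}, 2020. Also in \emph{SODA}, 2014.

\bibitem[AR98]{AR} Y. Aumann and Y. Rabani. An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm. \emph{SIAM J. Comput.}, 1998.

\bibitem[BC97]{BC} P. Berman and C. Coulston. On-line algorithms for Steiner tree problems. In \emph{STOC}, 1997.

\bibitem[BCN14]{BCN} N. Buchbinder, S. Chen, and J. Naor. Competitive analysis via regularization. In \emph{SODA}, 2014.

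\bibitem[BEV25]{BEV} S. Borst, M. Eli\'a\v{s}, and M. Venzin. Stronger adversaries grow cheaper forests: Online node-weighted Steiner problems. In \emph{SODA}, 2025.

\bibitem[DEH+16a]{DEHL} S. Dehghani, S. Ehsani, M. Hajiaghayi, V. Liaghat, and H. R\"acke. Online degree-bounded Steiner network design. arXiv:1704.05430. Preliminary version in \emph{SODA}, 2016.

\bibitem[DEH+16b]{DEHLRS} S. Dehghani, S. Ehsani, M. Hajiaghayi, V. Liaghat, H. R\"acke, and S. Seddighin. Online weighted degree-bounded Steiner networks via novel online mixed packing/covering. In \emph{ICALP}, 2016.

\bibitem[EKLS18]{EKLS} Y. Emek, S. Kutten, R. Lavi, and Y. Shi. Approximating generalized network design under (dis)economies of scale with applications to energy efficiency. arXiv:1803.05361, 2018.

\bibitem[FHHP11]{FHHP} W. S. Fung, R. Hariharan, N. Harvey, and D. Panigrahi. A general framework for graph sparsification. In \emph{STOC}, 2011.

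\bibitem[GKP11]{GKP} A. Gupta, R. Krishnaswamy, and K. Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. arXiv:1109.5931, 2011.

\bibitem[GVY96]{GVY} N. Garg, V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 1996.

\bibitem[HLP17]{HLP} M. Hajiaghayi, V. Liaghat, and D. Panigrahi. Online node-weighted Steiner forest and extensions via disk paintings. \emph{SIAM J. Comput.}, 2017.

\bibitem[Jag13]{Jag} M. Jaggi. Revisiting Frank--Wolfe: Projection-free sparse convex optimization. In \emph{ICML}, 2013.

\bibitem[KLLY26]{KLLY} J. Koutsoutis, J. Lerner, R. Levin, and J. Yu. Stochastic gradient meets randomized rounding: New algorithms for node-weighted Steiner problems. arXiv:2608.06807, 2026.

\bibitem[KNPS24]{KNPS} R. Krishnaswamy, V. Nagarajan, K. Pruhs, and C. Stein. Cluster before you hallucinate: Node-capacitated network design and energy efficient routing. \emph{SIAM J. Comput.}, 2024. Also in \emph{STOC}, 2014; arXiv:1403.6207.

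\bibitem[Kou14]{Kou} I. Koutis. Simple parallel and distributed algorithms for spectral graph sparsification. In \emph{SPAA}, 2014.

\bibitem[LLN26]{LLN} K. Li, Y. Li, and V. Nagarajan. Tight analysis for online generalized network design with power functions. arXiv:2611.30912, 2026.

\bibitem[LLR95]{LLR} N. Linial, E. London, and Y. Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 1995.

\bibitem[Mey04]{Mey} A. Meyerson. Online algorithms for network design. In \emph{SPAA}, 2004.

\bibitem[NPS11]{NPS} J. Naor, D. Panigrahi, and M. Singh. Online node-weighted Steiner tree and related problems. In \emph{FOCS}, 2011.

\bibitem[NW20]{NW} V. Nagarajan and L. Wang. Online generalized network design under (dis)economies of scale. arXiv:2007.07721, 2020.

\end{thebibliography}
}
\end{document}
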